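\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\symm}{\mathfrak{S}}
\newcommand{\aaa}{\mathfrak{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\XXX}{\mathcal{X}}
\newcommand{\RRR}{\mathcal{R}}
\newcommand{\Park}{\mathsf{Park}^{NC}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\grFrob}{\mathrm{grFrob}}

\begin{document}

\title{Parking superspaces and the Delta Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
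Let $W$ be an irreducible reflection group of rank $n$. We define graded $W$-modules $P_{W,0},\dots,P_{W,n}$ by adjoining anticommuting variables to the algebraic parking space $P_{W,n}$. For every real $W$, we show that they deform to spaces of decorated noncrossing parking functions. For every coincidental $W$, we prove that the deformation is flat and compute the graded character. When $W=\symm_{n+1}$, this character is the Delta Conjecture symmetric function $\Delta'_{e_k}e_{n+1}$ at $t=1/q$, which solves a problem of Haglund, Rhoades, and Shimozono. Reducing $P_{W,k}$ modulo invariants recovers their generalized coinvariant algebras, and those of Chan and Rhoades for wreath products.
\end{abstract}

\maketitle

\section{Introduction}
\label{Introduction}

The parking space of the symmetric group $\symm_{n+1}$ is a quotient of a polynomial ring by a homogeneous system of parameters. It carries the permutation action on parking functions \cite{Haiman}. Up to a twist, its graded Frobenius image is the symmetric function $\nabla e_{n+1}$ at $t=1/q$. Unlike $\nabla$, the parking space makes sense for every real reflection group $W$ \cite{BEG,Gordon}. The \emph{Parking Conjecture} of Armstrong, Reiner, and Rhoades \cite{ARR} matches a deformation of it with the noncrossing parking functions of $W$.

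The \emph{Delta Conjecture} of Haglund, Remmel, and Wilson \cite{HRW} concerns a family of symmetric functions $\Delta'_{e_k}e_{n+1}$, $0\le k\le n$, whose last member is $\nabla e_{n+1}$. Its rise version is now a theorem \cite{BHMPS,DM}. Haglund, Rhoades, and Shimozono \cite{HRS} found modules for this family at $t=0$. They asked for modules at $t=1/q$, in the hope of joining the Parking and Delta Conjectures for other reflection groups \cite[Prob.~7.8]{HRS}. Chan and Rhoades \cite{CR} extended the $t=0$ modules to wreath products and ended their paper with the same question. Zabrocki \cite{Zabrocki} has conjectured a module for all $q$ and $t$. Its $t=0$ part has been determined, for $\symm_{n+1}$ in \cite{MRW} and for wreath products in \cite{BR,BCJLR}. We know of no published solution of the problem at $t=1/q$.

In this paper we solve that problem by a construction which applies to every reflection group.

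\begin{quote}
{\bf Notation.} \emph{Throughout, $W\subset GL(V)$ is an irreducible complex reflection group, $\dim V=n$, and $S=\CC[V]$. A \emph{field} is a $W$-equivariant polynomial map $V\to V$.}
\end{quote}

The fields form a free $S^W$-module with a homogeneous basis $\xi_1,\dots,\xi_n$ of degrees $m_1\le\cdots\le m_n$, where $\xi_1$ is the identity map. Fix a homogeneous field $\Theta$ of degree $p>m_n$ with $\Theta^{-1}(0)=\{0\}$. The parking space is $L:=S/\langle\Theta\rangle$, where a vector inside angle brackets stands for its coordinates. The main case is $p=h+1$, where $W$ is well-generated with Coxeter number $h$. Such a $\Theta$ exists by \cite{BEG,Gordon,GG}; all possible degrees are classified in \cite{SW}.

\begin{defn}
\label{main-definition}
Let $E$ be the span of anticommuting variables $\eta_1,\dots,\eta_n$ fixed by $W$. For a field $\phi$, set
\[
P(\phi):=(S\otimes\wedge E)\big/\langle\,\phi,\ \eta_1\xi_1+\cdots+\eta_n\xi_n\,\rangle .
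\]
For $0\le k\le n$, let $P_k(\phi)$ be the image of $S\otimes\wedge^{n-k}E$. We call $P(\Theta)$ the \emph{parking superspace} and write
\[
P_{W,k}:=P_k(\Theta),\qquad \widetilde P_{W,k}:=P_k(\Theta-\xi_1).
\]
\end{defn}

We grade $P_{W,k}$ by polynomial degree together with $\deg\eta_a=-m_a$. Another choice of the $\xi_a$ amounts to an $S^W$-linear change of the variables $\eta_a$. At the extremes, $P_{W,n}=L$ and $P_{W,0}\cong\CC$. The quotient $\widetilde P_{W,n}$ is the deformation studied in \cite{ARR}.

The \emph{coincidental} groups are the symmetric groups, the wreath products $G(r,1,n)$ with $r\ge 2$, the well-generated groups of rank two, and $H_3$, $G_{25}$, $G_{26}$, $G_{32}$. Our main results are as follows. Except in the second item, $p=h+1$.

\begin{itemize}
\item For every real $W$, the module $P_{W,k}$ surjects onto the space
\[
\Park_{W,k}=\bigoplus_{X\text{ noncrossing}}\CC[W/W_X]\otimes\wedge^{n-k}X^\perp
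\]
of \emph{decorated noncrossing parking functions}. If $\Theta-\xi_1$ has simple zeros, then $\widetilde P_{W,k}\cong\Park_{W,k}$. This isomorphism can be made equivariant for the cyclic group of order $h$ whenever the Parking Conjecture holds for $\Theta$ (Theorem~\ref{parking-theorem}).

\item For every coincidental $W$ and every $\Theta$, we have $P_{W,k}\cong\widetilde P_{W,k}$, and one formula gives the graded character (Theorem~\ref{character-theorem}).

\item For $W=\symm_{n+1}$ we have (Theorem~\ref{delta-theorem})
\[
\grFrob(P_{W,k};q)=q^{k(n+1)-\binom{n+1}{2}}\cdot\omega\,\Delta'_{e_k}e_{n+1}\big|_{t=1/q}.
\]
Consequently, the values of $\Delta'_{e_k}e_{n+1}|_{t=1/q}$ at $(n+1)^{st}$ roots of unity are traces on $\Park_{W,k}$ (Corollary~\ref{sieving}).

\item For $W=G(r,1,n)$, the graded character of $P_{W,k}$ is, up to a shift, ${n\brack k}_{q^r}$ times that of $\CC[x_1,\dots,x_n]/\langle x_1^{kr+1},\dots,x_n^{kr+1}\rangle$ (Theorem~\ref{wreath-theorem}).

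\item In these two families, the quotient of $P_{W,k}$ by the invariants of positive degree is the generalized coinvariant algebra of \cite{HRS} or \cite{CR} (Theorem~\ref{coinvariant-theorem}). One module therefore accounts for both specializations $t=1/q$ and $t=0$.
\end{itemize}

We do not determine the graded character for noncoincidental groups, and we do not obtain $\Delta'_{e_k}e_{n+1}$ for independent $q$ and $t$.

For $k=n$ these characters come from a Koszul complex. For $k<n$ the coordinates of $\Theta$ are $n$ equations on a module of Krull dimension $k$, and the Koszul complex is not exact. We filter instead by the ideals of unions of flats. On the layer of dimension $\ell$, the field $\Theta$ can be replaced by a regular sequence of length $\ell$. The members of this sequence are polynomial on each flat, but they need not come from $S$. The resulting upper bound meets a lower bound obtained from a point set, as in the method of Garsia and Procesi \cite{GP}.

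The paper is organized as follows. {\bf Section~\ref{Background}} reviews flats, parking functions, and Delta operators. {\bf Section~\ref{Deformations}} treats the deformations of $P_{W,k}$ for all groups. {\bf Section~\ref{Determinantal}} builds the filtration, and {\bf Section~\ref{Frobenius}} derives the character formulas. {\bf Section~\ref{Coinvariant}} recovers the generalized coinvariant algebras. {\bf Section~\ref{Conclusion}} lists two open problems.

\section{Background}
\label{Background}

\subsection{Flats}
Our reference is \cite{OT}. A \emph{flat} is an intersection of reflecting hyperplanes. Let $X_v$ be the smallest flat containing $v\in V$, and set $X^\circ:=\{v: X_v=X\}$. By Steinberg's theorem, every $v\in X^\circ$ has the same stabilizer $W_X$, and this is a reflection group with fixed space $X$. Hence
\begin{equation}
\label{decomposition}
V=X\oplus V_1\oplus\cdots\oplus V_s,
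\end{equation}
where the $V_i$ are nontrivial, pairwise nonisomorphic, irreducible $W_X$-modules.

Every field $\phi$ maps $X$ into $X$. For $v\in X^\circ$, the derivative $d\phi_v$ commutes with $W_X$. It therefore preserves $X$ and acts on $V_i$ by a scalar $\lambda_i(\phi,v)$.

The flats of codimension one in $X$ form an arrangement in $X$. Let $\delta_X\in\CC[X]$ be the product of their linear equations. The characteristic polynomials $\chi_X(t)$ of these arrangements are determined by
\begin{equation}
\label{mobius}
\sum_{Y\subseteq X}\chi_Y(t)=t^{\dim X}.
\end{equation}
If $\dim X=\ell$, any $\ell$ fields restrict to maps $X\to X$ and have a determinant $\det_X(\phi_1,\dots,\phi_\ell)\in\CC[X]$. It vanishes on every smaller flat, so it is divisible by $\delta_X$. For $X=V$, the determinant of $\xi_1,\dots,\xi_n$ is a nonzero scalar multiple of $\delta_V$.

\subsection{Noncrossing parking functions}
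Let $W$ be real, let $c$ be a Coxeter element, let $C=\langle c\rangle$, and put $\zeta=e^{2\pi i/h}$. The eigenvalues of $c$ are $\zeta^{m_1},\dots,\zeta^{m_n}$. A flat is \emph{noncrossing} if it is the fixed space of an element below $c$ in absolute order. The set $\Park_W$ consists of the pairs $[u,X]$ with $X$ noncrossing and $u\in W/W_X$. The group $W\times C$ acts by
\[
(w,c^d).[u,X]=[wuc^{-d},c^dX].
\]
Every $w\in W$ fixes exactly $(h+1)^{\dim V^w}$ elements of $\Park_W$; see \cite{ARR} and \cite[Thm.~3.10]{DJV}.

Let $p=h+1$, and let $c\in C$ act on $V$ by the scalar $\zeta$. The \emph{Parking Conjecture for $\Theta$} says that $\Theta-\xi_1$ has only simple zeros, and that they form a $(W\times C)$-set isomorphic to $\Park_W$. It holds for generic $\Theta$ in types $A$, $B$, $D$, and $I$ \cite{ARR,Rhoades}.

We extend the action of $C$ to $S\otimes\wedge E$ by letting $c$ act on degree $d$ by $\zeta^{-d}$. Then $P_{W,k}$ and $\widetilde P_{W,k}$ are $(W\times C)$-modules.

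\subsection{Coincidental groups}
For a coincidental group, $m_a=(a-1)r+1$ for some positive integer $r$; see \cite{RSS}. The two main examples are these.
\begin{itemize}
\item The group $\symm_{n+1}$ acts on the sum-zero hyperplane of $\CC^{n+1}$. Here $r=1$ and $h=n+1$. The $i^{th}$ coordinate of $\xi_a$ is $x_i^a-\frac{1}{n+1}\sum_jx_j^a$.
\item The group $G(r,1,n)$ acts on $\CC^n$. Here $h=rn$. The $i^{th}$ coordinate of $\xi_a$ is $x_i^{(a-1)r+1}$.
\end{itemize}

\subsection{Characters and symmetric functions}
The graded character of a graded $W$-module $M$ is the class function $\ch(M):w\mapsto\sum_d\mathrm{tr}(w\mid M_d)\,q^d$. Define a class function, polynomial in $u$, by
\[
\Phi(u):w\longmapsto\frac{\det(1-uw\mid V^*)}{\det(1-qw\mid V^*)}.
\]
The Koszul complex gives $\ch(L)=\Phi(q^p)$. For $W=\symm_{n+1}$, the Frobenius image of $\Phi(q^{j})$ is $h_{n+1}[X[j]_q]/[j]_q$ in plethystic notation.

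The operators $\Delta_f$ and $\Delta'_f$ multiply the modified Macdonald polynomial $\widetilde H_\mu$ by $f[B_\mu]$ and $f[B_\mu-1]$, where $B_\mu=\sum_{(i,j)\in\mu}q^{j-1}t^{i-1}$. Thus $\Delta_{e_k}=\Delta'_{e_k}+\Delta'_{e_{k-1}}$, with $\Delta'_{e_{-1}}=0$. Let $\omega$ be the involution exchanging $e_j$ and $h_j$. By \cite[Thm.~5.1]{HRW},
\begin{equation}
\label{hrw}
q^{kn-\binom k2}\cdot\omega\,\Delta_{e_k}e_{n+1}\big|_{t=1/q}={n+1\brack k}_q\frac{h_{n+1}[X[k+1]_q]}{[k+1]_q}.
\end{equation}

\section{Deformations and decorated parking functions}
\label{Deformations}

\subsection{Point sets}
In this subsection $W$ is arbitrary. For $\bb\in\CC^n$, set
\[
\Theta_\bb:=\Theta-b_1\xi_1-\cdots-b_n\xi_n.
\]
Since $p>m_n$, the top degree component of $\Theta_\bb$ is $\Theta$. We first show that these $n$ parameters suffice to separate the zeros of any $\Theta$.

\begin{lemma}
\label{jet-lemma}
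Let $v\in X^\circ$. The linear map $\phi\mapsto(\phi(v),\lambda_1(\phi,v),\dots,\lambda_s(\phi,v))$ sends $\mathrm{span}_\CC\{\xi_1,\dots,\xi_n\}$ onto $X\times\CC^s$.
\end{lemma}

\begin{proof}
A point of $X\times\CC^s$ comes from a $W_X$-invariant $1$-jet at $v$. Choose a polynomial map $V\to V$ with this jet at $v$ and with zero $1$-jet at the other points of the orbit of $v$. Sum its $W$-translates and divide by $|W_X|$. This gives a field $\phi$ with the prescribed jet.

Write $\phi=\sum g_a\xi_a$ with $g_a\in S^W$. The functional $(dg_a)_v$ is $W_X$-invariant, so it vanishes on each $V_i$. Hence $\sum g_a(v)\xi_a$ has the same value at $v$, and the same scalars $\lambda_i$, as $\phi$.
\end{proof}

\begin{lemma}
\label{simple-lemma}
For generic $\bb$, all zeros of $\Theta_\bb$ are simple. Whenever this is so, exactly $\chi_X(p)$ of them lie in $X^\circ$.
\end{lemma}

\begin{proof}
Fix a flat $X$. By Lemma~\ref{jet-lemma}, the variety
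\[
\Gamma=\{(v,\bb)\in X^\circ\times\CC^n:\Theta_\bb(v)=0\}
\]
is smooth of dimension $n$, and the locus in $\Gamma$ where some $\lambda_i(\Theta_\bb,v)$ vanishes has smaller dimension. A generic $\bb$ avoids the image of this locus and is a regular value of $\Gamma\to\CC^n$. For such $\bb$, the derivative of $\Theta_\bb$ at any zero in $X^\circ$ is invertible on every summand of \eqref{decomposition}. There are finitely many flats, so the first claim follows.

The restriction of $\Theta$ to $X$ vanishes only at the origin. By B\'ezout's theorem, $\Theta_\bb$ has $p^{\dim X}$ zeros in $X$ when its zeros are simple. Now apply \eqref{mobius}.
\end{proof}

For $f\in V^*$, let $\rho_f:=\sum_af(\xi_a)\,\eta_a$ be the corresponding odd relation. For $v\in V$, let $E_v$ be the quotient of $E$ by the vectors $\rho_f(v)$. By Lemma~\ref{jet-lemma} the $\xi_a(v)$ span $X_v$, so there is an exact sequence
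\begin{equation}
\label{fiber-sequence}
0\to X_v^*\to E\to E_v\to0.
\end{equation}
Set
\begin{equation}
\label{expected}
d_k:=\sum_X\chi_X(p)\binom{n-\dim X}{n-k},
\end{equation}
where the sum is over all flats.

\begin{proposition}
\label{lower-bound}
For every $\bb$, the $W$-module $P_k(\Theta_\bb)$ is isomorphic to a quotient of $P_{W,k}$, and
\[
d_k\le\dim P_k(\Theta_\bb)\le\dim P_{W,k}.
\]
If $\Theta_\bb$ has simple zeros, the first inequality is an equality and
\begin{equation}
\label{fiber-sum}
P_k(\Theta_\bb)=\bigoplus_{\Theta_\bb(v)=0}\wedge^{n-k}E_v.
\end{equation}
In that case the orbit of a zero $v$ contributes $\binom{n-\dim X_v}{n-k}$ copies of $\CC[W/W_{X_v}]$.
\end{proposition}

\begin{proof}
Filter $P_k(\Theta_\bb)$ by degree. The top components of its defining relations are the relations of $P_{W,k}$. So $P_{W,k}$ surjects onto the associated graded module, which is isomorphic to $P_k(\Theta_\bb)$ as a $W$-module.

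If the zeros are simple, $S/\langle\Theta_\bb\rangle$ is the ring of functions on them. This gives \eqref{fiber-sum}. The stabilizer of $v$ acts trivially on $E$, hence on $E_v$, which gives the last claim. Lemma~\ref{simple-lemma} and \eqref{fiber-sequence} show that the dimension is $d_k$.

Finally, the spaces $P_k(\Theta_\bb)$ are the fibers of a module over $\CC[b_1,\dots,b_n]$. This module is finitely generated, by lifts of a homogeneous basis of $P_{W,k}$. Upper semicontinuity of fiber dimension gives the first inequality for all $\bb$.
\end{proof}

\subsection{The noncrossing model}
Now let $W$ be real and let $p=h+1$.

\begin{defn}
The space of \emph{decorated noncrossing parking functions} is
\[
\Park_{W,k}:=\bigoplus_{[u,X]\in\Park_W}\wedge^{n-k}X^\perp .
\]
The element $(w,c^d)$ sends the summand of $[u,X]$ to that of $[wuc^{-d},c^dX]$ by the map induced by $c^d:X^\perp\to(c^dX)^\perp$, where $c$ acts in the reflection representation.
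\end{defn}

A basis is indexed by the parking functions $[u,X]$ together with a choice of $n-k$ simple roots of $W_X$. The group $W$ permutes this basis. For $k=n$ we recover $\CC[\Park_W]$.

\begin{theorem}
\label{parking-theorem}
Let $W$ be any irreducible real reflection group, let $p=h+1$, and let $0\le k\le n$.
\begin{enumerate}
\item There is a surjection of $W$-modules $P_{W,k}\twoheadrightarrow\Park_{W,k}$.
\item If $\Theta-\xi_1$ has simple zeros, then $\widetilde P_{W,k}\cong\Park_{W,k}$ as $W$-modules.
\item If the Parking Conjecture holds for $\Theta$, then $\widetilde P_{W,k}\cong\Park_{W,k}$ as $(W\times C)$-modules.
\end{enumerate}
\end{theorem}

\begin{proof}
The stabilizer of $[u,X]$ in $W$ is $W_{uX}$, and $w$ lies in it exactly when $uX\subseteq V^w$. Every flat $Y$ has the form $V^w$. So $p^{\dim Y}$ elements $[u,X]$ satisfy $uX\subseteq Y$. By \eqref{mobius}, exactly $\chi_Y(p)$ elements have stabilizer $W_Y$.

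By Lemma~\ref{simple-lemma}, the same count holds for the zeros of $\Theta_\bb$ whenever they are simple. These two $W$-sets are therefore isomorphic. Proposition~\ref{lower-bound} gives $P_k(\Theta_\bb)\cong\Park_{W,k}$, which proves (1) and (2).

For (3) we compare the traces of $g=(w,c^d)$. On both sides, only the summands indexed by fixed points of $g$ contribute. Let $v$ be a fixed zero and let $[u,X]$ correspond to it. Comparing stabilizers gives $X_v=uX$. Since $g$ fixes $[u,X]$, we have $c^dX=X$ and $u^{-1}wu\in W_Xc^d$. Hence $w$ has the same eigenvalues on $X_v$ as $c^d$ has on $X$.

The relation $\rho_f$ has degree zero, so $g.\rho_f=\rho_{w.f}$. Thus $g$ acts on the subspace $X_v^*$ in \eqref{fiber-sequence} as $w$ does, and $X_v^*\cong X_v$ because $W$ is real. On $E$, the eigenvalues of $g$ are the $\zeta^{dm_a}$, which are the eigenvalues of $c^d$ in the reflection representation. It follows that $g$ has the same eigenvalues on $E_v$ as $c^d$ has on $X^\perp$. The traces on $\wedge^{n-k}E_v$ and $\wedge^{n-k}X^\perp$ agree.
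\end{proof}

In particular, the conclusion of (3) holds for generic $\Theta$ in types $A$, $B$, $D$, and $I$.

\section{Determinantal ideals}
\label{Determinantal}

From now on $W$ is coincidental. Our goal is the upper bound $\dim P_{W,k}\le d_k$.

\subsection{Unions of flats}
The upper bound uses the classification of coincidental groups only through the next lemma.

\begin{lemma}
\label{saito-lemma}
If $X$ is a flat of dimension $\ell$, then $\det_X(\xi_1,\dots,\xi_\ell)$ is a nonzero scalar multiple of $\delta_X$. Consequently $\chi_X(t)=(t-m_1)\cdots(t-m_\ell)$.
\end{lemma}

\begin{proof}
The second claim follows from the first by Saito's criterion and Terao's factorization theorem \cite{OT}. The first is clear for $\ell\le1$ and for $\ell=n$.

For $\symm_{n+1}$, a flat has $\ell+1$ blocks of equal coordinates $z_0,\dots,z_\ell$, and the determinant is proportional to $\prod_{i<j}(z_i-z_j)$. For $G(r,1,n)$, choose one coordinate $z_i$ from each nonzero block; the determinant is proportional to $z_1\cdots z_\ell\prod_{i<j}(z_i^r-z_j^r)$. In both cases this is $\delta_X$.

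Four groups remain. For them, the tables of \cite[App.~C]{OT} give $\deg\delta_X=m_1+\cdots+m_\ell$, so it suffices to show that $\Xi:=\xi_1\wedge\cdots\wedge\xi_\ell$ does not vanish identically on $X$. Choose a flat $Y\supset X$ of dimension $\ell+1$. By descending induction, $\Xi$ does not vanish identically on $Y$. If it vanished on $X$, it would vanish on every $W$-translate of $X$. Then $Y$ would contain at most $\deg\Xi$ such translates. The same tables show that this is false:
\[
\begin{array}{l|ccccc}
(W,\ell)&(H_3,2)&(G_{25},2)&(G_{26},2)&(G_{32},3)&(G_{32},2)\\ \hline
\deg\Xi&6&5&8&21&8\\
\text{translates in }Y&15&12&9\text{ or }12&40&9\text{ or }12
\end{array}
\]
This completes the proof.
\end{proof}

Let $\XXX_\ell$ be the union of the flats of dimension $\ell$. Let $I_\ell\subseteq S$ be the ideal generated by the coordinates of $\xi_1\wedge\cdots\wedge\xi_\ell$. These are $W$-stable homogeneous ideals, and
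\[
S=I_0\supseteq I_1\supseteq\cdots\supseteq I_n\supseteq I_{n+1}=0.
\]
For symmetric groups, the description of the ideal of $\XXX_\ell$ below is due to Kleitman and Lov\'asz \cite{Lovasz}; see \cite{BCES} for Cohen--Macaulayness. The codimension two case is studied for all reflection groups in \cite{DS}.

\begin{lemma}
\label{radical-lemma}
For $0\le\ell\le n$, the ideal $I_{\ell+1}$ consists of all polynomials vanishing on $\XXX_\ell$. The ring $S/I_{\ell+1}$ is Cohen--Macaulay of dimension $\ell$.
\end{lemma}

\begin{proof}
Assume $\ell<n$. By Lemma~\ref{saito-lemma}, the first $\dim X_v$ of the vectors $\xi_a(v)$ form a basis of $X_v$. Hence the zero set of $I_{\ell+1}$ is $\XXX_\ell$. This ideal is generated by the maximal minors of an $n\times(\ell+1)$ matrix and has the expected codimension $n-\ell$. So $S/I_{\ell+1}$ is Cohen--Macaulay \cite{EN}. It remains to prove that it is reduced at each $v\in X^\circ$ with $\dim X=\ell$.

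Subtract from $\xi_{\ell+1}$ a constant linear combination of $\xi_1,\dots,\xi_\ell$ to get a field $\phi$ with $\phi(v)=0$. Then
\[
\Xi:=\xi_1\wedge\cdots\wedge\xi_{\ell+1}=\xi_1\wedge\cdots\wedge\xi_\ell\wedge\phi .
\]
The derivative of $\Xi$ at $v$ in a direction $y\in V_i$ is
\[
\lambda_i(\phi,v)\cdot\xi_1(v)\wedge\cdots\wedge\xi_\ell(v)\wedge y .
\]
We may choose $y\in V_i$ nonzero so that $Y=X\oplus\CC y$ is a flat. The only hyperplane of the arrangement in $Y$ through $v$ is $X$. By Lemma~\ref{saito-lemma}, the restriction $\Xi|_Y$ vanishes to order exactly one at $v$. Hence $\lambda_i(\phi,v)\ne0$ for every $i$. So $d\Xi_v$ has rank $n-\ell$, and the scheme defined by $I_{\ell+1}$ is smooth at $v$.
\end{proof}

\subsection{A filtration of the parking space}
For $0\le\ell\le n$, define graded $W$-modules
\[
K_\ell:=I_\ell/I_{\ell+1},\qquad L_\ell:=I_\ell L/I_{\ell+1}L .
\]

\begin{proposition}
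\label{layer-proposition}
We have
\[
\ch(L_\ell)=\ch(K_\ell)\prod_{a=1}^\ell(1-q^{p-m_a})
\qquad\text{and}\qquad
\dim L_\ell=\sum_{\dim X=\ell}\chi_X(p).
\]
\end{proposition}

\begin{proof}
We have $K_0=L_0=\CC$. For $\ell\ge1$, Lemma~\ref{radical-lemma} and the exact sequence
\[
0\to K_\ell\to S/I_{\ell+1}\to S/I_\ell\to0
\]
show that $K_\ell$ is Cohen--Macaulay of dimension $\ell$. Its multiplicity is the number of $\ell$-dimensional flats. By the same lemma, $S/I_{\ell+1}$ embeds in the ring
\[
B:=\prod_{\dim X=\ell}\CC[X].
\]

Define $\gamma_a\in B$ for $1\le a\le\ell$ by
\[
\gamma_a|_X:=\frac{\det_X(\xi_1,\dots,\xi_{a-1},\Theta,\xi_{a+1},\dots,\xi_\ell)}{\det_X(\xi_1,\dots,\xi_\ell)} .
\]
This is a polynomial, because $\delta_X$ divides the numerator and Lemma~\ref{saito-lemma} identifies the denominator. The element $\gamma_a$ is $W$-invariant and homogeneous of degree $p-m_a>0$. By Cramer's rule, the following identities hold on every $\ell$-dimensional flat:
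\begin{align}
\Theta&=\gamma_1\xi_1+\cdots+\gamma_\ell\xi_\ell,\label{cramer-one}\\
\gamma_a\cdot\xi_1\wedge\cdots\wedge\xi_\ell&=\xi_1\wedge\cdots\wedge\xi_{a-1}\wedge\Theta\wedge\xi_{a+1}\wedge\cdots\wedge\xi_\ell.\label{cramer-two}
\end{align}

The coordinates of the right side of \eqref{cramer-two} are elements of $\langle\Theta\rangle\subseteq S$. They vanish on $\XXX_{\ell-1}$, so they also lie in $I_\ell$ by Lemma~\ref{radical-lemma}. The coordinates of $\xi_1\wedge\cdots\wedge\xi_\ell$ generate $K_\ell$. We conclude that $\gamma_aK_\ell\subseteq K_\ell$ inside $B$, and that $\gamma_aK_\ell$ maps to zero in $L_\ell$. This gives a surjection
\begin{equation}
\label{layer-surjection}
K_\ell/\langle\gamma_1,\dots,\gamma_\ell\rangle K_\ell\twoheadrightarrow L_\ell .
\end{equation}

The subring of $B$ generated by $S/I_{\ell+1}$ and the $\gamma_a$ is connected graded and finite over $S$. Hence $K_\ell$ is still Cohen--Macaulay over it. By \eqref{cramer-one}, the only common zero of the $\gamma_a$ on each flat is the origin. So $B$, and with it $K_\ell$, is finitely generated over $\CC[\gamma_1,\dots,\gamma_\ell]$. Thus $\gamma_1,\dots,\gamma_\ell$ is a system of parameters for $K_\ell$, and therefore a regular sequence on it.

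The source of \eqref{layer-surjection} consequently has character $\ch(K_\ell)\prod_a(1-q^{p-m_a})$. Its dimension is the multiplicity of $K_\ell$ times $\prod_a(p-m_a)$, which equals $\sum_{\dim X=\ell}\chi_X(p)$ by Lemma~\ref{saito-lemma}. By \eqref{mobius}, these dimensions add up over all $\ell$ to $p^n=\dim L$. Every map \eqref{layer-surjection} is therefore an isomorphism.
\end{proof}

The characters $\kappa_\ell:=\ch(K_\ell)$ are the coefficients of a Newton interpolation.

\begin{corollary}
\label{newton}
The class functions $\kappa_0,\dots,\kappa_n$ are uniquely determined by
\[
\Phi(u)=\sum_{\ell=0}^n\kappa_\ell\prod_{a=1}^\ell(1-uq^{-m_a}).
\]
\end{corollary}

\begin{proof}
Proposition~\ref{layer-proposition} gives this identity at $u=q^p$. Replacing $\Theta$ by its iterates $\Theta\circ\cdots\circ\Theta$ gives it for infinitely many values of $u$. Both sides are polynomials in $u$, so they agree. The products on the right have distinct degrees in $u$, which gives uniqueness.
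\end{proof}

\section{Frobenius series}
\label{Frobenius}

\subsection{The graded character}
Put $s_k:=m_{k+1}+\cdots+m_n$. The lowest degree of $S\otimes\wedge^{n-k}E$ is $-s_k$.

\begin{theorem}
\label{character-theorem}
Let $W$ be coincidental, with $m_a=(a-1)r+1$. For every $\Theta$ and every $0\le k\le n$,
\begin{equation}
\label{character-formula}
\ch(P_{W,k})=q^{-s_k}\sum_{\ell=0}^k{n-\ell\brack n-k}_{q^r}\,\kappa_\ell\prod_{a=1}^\ell(1-q^{p-m_a}).
\end{equation}
For every $\bb\in\CC^n$, the module $P_{W,k}$ is the associated graded module of $P_k(\Theta_\bb)$. In particular, $P_{W,k}\cong\widetilde P_{W,k}$ as $W$-modules.
\end{theorem}

\begin{proof}
The module $P_{W,k}$ is generated over $L$ by the monomials $\eta_J$, where $J\subseteq\{1,\dots,n\}$ has size $n-k$. Let $F^i$ be the $L$-submodule generated by those $\eta_J$ whose indices have sum at least $i$.

Wedge the relation $\sum_a\eta_a\xi_a=0$ with $\xi_1\wedge\cdots\wedge\xi_{j-1}$. In $P(\Theta)\otimes\wedge^jV$ we obtain
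\[
\eta_j\cdot\xi_1\wedge\cdots\wedge\xi_j=-\sum_{a>j}\eta_a\cdot\xi_1\wedge\cdots\wedge\xi_{j-1}\wedge\xi_a .
\]
Take $j=\min J$ and multiply by $\eta_{J-\{j\}}$. This shows that $I_{\min J}\cdot\eta_J\subseteq F^{i+1}$ when the indices in $J$ have sum $i$. With the convention $\min\varnothing=n+1$, we get a surjection of graded $W$-modules
\begin{equation}
\label{main-surjection}
\bigoplus_{|J|=n-k}(L/I_{\min J}L)\,\eta_J\twoheadrightarrow\bigoplus_iF^i/F^{i+1}.
\end{equation}

The layer $L_\ell$ occurs in the summand of $J$ exactly when $J\subseteq\{\ell+1,\dots,n\}$. By Proposition~\ref{layer-proposition}, the source of \eqref{main-surjection} has the dimension $d_k$ of \eqref{expected}. By Proposition~\ref{lower-bound}, the target has dimension at least $d_k$. So \eqref{main-surjection} is an isomorphism, and both inequalities of Proposition~\ref{lower-bound} are equalities. The claim about $P_k(\Theta_\bb)$ follows.

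Finally, the sum of $q^{\deg\eta_J}$ over the $(n-k)$-subsets $J\subseteq\{\ell+1,\dots,n\}$ is $q^{-s_k}{n-\ell\brack n-k}_{q^r}$. Together with Proposition~\ref{layer-proposition}, this gives \eqref{character-formula}.
\end{proof}

\begin{corollary}
\label{real-corollary}
Let $p=h+1$. For every $\Theta$, we have $P_{W,k}\cong\Park_{W,k}$ as $W$-modules in types $A$, $B$, $I$, and $H_3$. In types $A$, $B$, and $I$, they are isomorphic as $(W\times C)$-modules.
\end{corollary}

\begin{proof}
The surjection of Theorem~\ref{parking-theorem}(1) is between spaces of dimension $d_k$, which proves the first claim. By \eqref{character-formula}, the $(W\times C)$-module $P_{W,k}$ does not depend on $\Theta$. Choose $\Theta$ satisfying the Parking Conjecture. The degree filtration of $\widetilde P_{W,k}$ is $(W\times C)$-stable, so Theorems~\ref{character-theorem} and \ref{parking-theorem}(3) give the second claim.
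\end{proof}

\begin{example}
The group $H_3$ has $(m_1,m_2,m_3)=(1,5,9)$ and $h=10$. Its arrangement has $31$ lines and $15$ planes. The layers $L_0,\dots,L_3$ have dimensions $1,310,900,120$. The modules $P_{W,0},\dots,P_{W,3}$ have dimensions $1,313,1523,1331$.
\end{example}

\subsection{Wreath products and symmetric groups}
In the two infinite families, the sum \eqref{character-formula} collapses. We use the following identity, valid for $0\le k,\ell\le N$:
\begin{equation}
\label{binomial-identity}
{N-\ell\brack N-k}_q\prod_{a=1}^\ell(1-q^{N+1-a})={N\brack k}_q\prod_{a=1}^\ell(1-q^{k+1-a}).
\end{equation}
For $\ell>k$ both sides vanish. For $\ell\le k$ both equal $(q)_N/((q)_{N-k}(q)_{k-\ell})$, where $(q)_j=(1-q)\cdots(1-q^j)$.

\begin{theorem}
\label{wreath-theorem}
Let $W=G(r,1,n)$ with $r\ge2$, and let $p=rn+1$. Then
\[
\ch(P_{W,k})=q^{-s_k}{n\brack k}_{q^r}\ch\big(\CC[x_1,\dots,x_n]/\langle x_1^{kr+1},\dots,x_n^{kr+1}\rangle\big).
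\]
In particular, $\dim P_{W,k}=\binom nk(kr+1)^n$.
\end{theorem}

\begin{proof}
We have $p-m_a=r(n+1-a)$ and $kr+1-m_a=r(k+1-a)$. Apply \eqref{binomial-identity}, with $N=n$ and base $q^r$, to each term of \eqref{character-formula}. By Corollary~\ref{newton}, the result is $q^{-s_k}{n\brack k}_{q^r}\Phi(q^{kr+1})$.
\end{proof}

We can now solve \cite[Prob.~7.8]{HRS}.

\begin{theorem}
\label{delta-theorem}
Let $W=\symm_{n+1}$ and $p=n+2$. For every $\Theta$ and every $0\le k\le n$,
\[
\grFrob(P_{W,k};q)=q^{k(n+1)-\binom{n+1}2}\cdot\omega\,\Delta'_{e_k}e_{n+1}\big|_{t=1/q}.
\]
\end{theorem}

\begin{proof}
Put $G_k:=q^{s_k}\ch(P_{W,k})$ and $G_{-1}:=0$. The $q$-Pascal rule gives
\[
{n-\ell\brack n-k}_q+q^{n+1-k}{n-\ell\brack n+1-k}_q={n+1-\ell\brack n+1-k}_q .
\]
Combine this with \eqref{character-formula}, then with \eqref{binomial-identity} for $N=n+1$, and then with Corollary~\ref{newton}:
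\begin{align*}
G_k+q^{n+1-k}G_{k-1}
&=\sum_{\ell=0}^n{n+1-\ell\brack n+1-k}_q\kappa_\ell\prod_{a=1}^\ell(1-q^{n+2-a})\\
&={n+1\brack k}_q\sum_{\ell=0}^n\kappa_\ell\prod_{a=1}^\ell(1-q^{k+1-a})
={n+1\brack k}_q\Phi(q^{k+1}).
\end{align*}
The Frobenius image of the last expression is the right side of \eqref{hrw}.

Now put $G'_k:=q^{kn-\binom k2}\,\omega\,\Delta'_{e_k}e_{n+1}|_{t=1/q}$ and $G'_{-1}:=0$. Since $\Delta_{e_k}=\Delta'_{e_k}+\Delta'_{e_{k-1}}$, the left side of \eqref{hrw} is $G'_k+q^{n+1-k}G'_{k-1}$. By induction on $k$, the Frobenius image of $G_k$ is $G'_k$. Substituting $s_k=\binom{n+1}2-\binom{k+1}2$ finishes the proof.
\end{proof}

\begin{corollary}
\label{sieving}
Let $W=\symm_{n+1}$ and $\zeta=e^{2\pi i/(n+1)}$. The value of $\Delta'_{e_k}e_{n+1}$ at $(q,t)=(\zeta^{-d},\zeta^d)$ is the Frobenius image of the class function
\[
w\longmapsto\mathrm{sign}(wc^d)\cdot\mathrm{tr}\big((w,c^d)\mid\Park_{W,k}\big).
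\]
\end{corollary}

\begin{proof}
Set $q=\zeta^{-d}$ in Theorem~\ref{delta-theorem} and use Corollary~\ref{real-corollary}. The power of $q$ becomes $(-1)^{nd}=\mathrm{sign}(c^d)$, and $\omega$ contributes $\mathrm{sign}(w)$.
\end{proof}

\begin{example}
Let $W=\symm_3$ and $k=1$. The module $K_1$ is the ideal of the origin in a union of three lines. Its graded Frobenius image is $qs_{21}+\frac{q^2}{1-q}(s_3+s_{21})$. Formula \eqref{character-formula} gives
\begin{align*}
q^2\,\grFrob(P_{W,1};q)&=(1+q)s_3+(1-q^3)\,\grFrob(K_1;q)\\
&=(1+q+q^2+q^3+q^4)s_3+(q+q^2+q^3)s_{21}.
\end{align*}
This agrees with $\Delta'_{e_1}e_3=(1+q+t)s_{21}+(q+t+q^2+qt+t^2)s_{111}$.
\end{example}

\section{Generalized coinvariant algebras}
\label{Coinvariant}

Let $\aaa\subseteq S$ be the ideal generated by the invariants of positive degree. We compute $P_{W,k}/\aaa P_{W,k}$ in the two infinite families at once, using the parameters
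\[
(N,K,\epsilon)=\begin{cases}(n+1,k+1,0)&\text{if $W=\symm_{n+1}$, so that $r=1$},\\(n,k,1)&\text{if }W=G(r,1,n).\end{cases}
\]
Write $\CC[\xx]=\CC[x_1,\dots,x_N]$ and $u_i=x_i^r$. The generalized coinvariant algebra is
\[
R_{N,K}:=\CC[\xx]\big/\big\langle x_1^{Kr+\epsilon},\dots,x_N^{Kr+\epsilon},\ e_d(u_1,\dots,u_N)\text{ for }d>N-K\big\rangle .
\]
Fix $K$ distinct nonzero complex numbers. Consider the points $x\in\CC^N$ such that each of these numbers occurs among the $u_i$, and each $u_i$ is one of them (or is zero, if $\epsilon=1$). We use the theorem of \cite{HRS} and \cite{CR} that $\dim R_{N,K}$ is the number of such points.

Let $A$ be the $\CC[\xx]$-algebra generated by the coefficients of a universal factorization
\[
(u-u_1)\cdots(u-u_N)=\alpha(u)\beta(u),\qquad\alpha(u)=u^K+\alpha_1u^{K-1}+\cdots+\alpha_K,
\]
with $\beta$ monic of degree $j:=N-K=n-k$. Give $\alpha_a$ degree $ra$ and let $W$ fix it. Define
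\[
\RRR:=A/\langle x_i^\epsilon\,\alpha(u_i):1\le i\le N\rangle .
\]

\begin{lemma}
\label{ring-model}
After its degrees are raised by $s_k$, the graded $W$-module $P_{W,k}/\aaa P_{W,k}$ is isomorphic to the quotient of $\RRR$ by the power sums $p_d=u_1^d+\cdots+u_N^d$, $d\ge1$.
\end{lemma}

\begin{proof}
Since $p>m_n$, the coordinates of $\Theta$ lie in $\aaa$ and may be ignored.

Let $\eta(u)$ be a polynomial of degree $N-1$ whose coefficients are anticommuting variables, spanning a space $E'$. For $G(r,1,n)$, we have $E'=E$, and the odd relations of Definition~\ref{main-definition} read $x_i\,\eta(u_i)=0$. For $\symm_{n+1}$, the sum of the relations $\eta(u_i)=0$ eliminates the constant coefficient of $\eta(u)$. What remains is the system of odd relations of Definition~\ref{main-definition}. So it suffices to identify $\RRR$ with the quotient of $\CC[\xx]\otimes\wedge^jE'$ by the submodules $x_i^\epsilon M_i$, where
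\[
M_i:=\eta(u_i)\cdot(\CC[\xx]\otimes\wedge^{j-1}E').
\]

We use the standard identification of an exterior power with a factorization algebra; compare \cite{LT}. Let $\tau(u)=\tau_0+\tau_1u+\cdots+\tau_{j-1}u^{j-1}$ have anticommuting coefficients. Substitute $\eta(u)=\alpha(u)\tau(u)$ and extract the coefficient of $\tau_0\cdots\tau_{j-1}$. This defines a $W$-equivariant $\CC[\xx]$-linear map
\[
\pi:\CC[\xx]\otimes\wedge^jE'\to A .
\]
By the dual Jacobi--Trudi identity, $\pi$ sends the monomial basis, up to signs, to the Schur polynomials in the roots of $\alpha$ with at most $K$ rows and $j$ columns. These form a $\CC[\xx]$-basis of $A$. So $\pi$ is an isomorphism, and it raises degree by $s_k$.

Clearly $\pi(M_i)\subseteq\alpha(u_i)A$. The element $\eta(u_i)$ is part of a basis of $\CC[\xx]\otimes E'$, so $\pi(M_i)$ is a direct summand of $A$ of rank $\binom{N-1}{j-1}$. Over a point where the $u_i$ are distinct, $A$ is the ring of functions on $K$-subsets of $\{1,\dots,N\}$. Hence $\alpha(u_i)A$ has rank $\binom{N-1}{K}=\binom{N-1}{j-1}$. The quotient $\alpha(u_i)A/\pi(M_i)$ is thus a torsion submodule of a torsion-free module, and $\pi(M_i)=\alpha(u_i)A$.
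\end{proof}

\begin{theorem}
\label{coinvariant-theorem}
After raising degrees by $s_k$, there is an isomorphism of graded $W$-modules
\[
P_{W,k}/\aaa P_{W,k}\cong R_{N,K}.
\]
The right side is the Haglund--Rhoades--Shimozono ring $R_{n+1,k+1}$ if $W=\symm_{n+1}$. It is the Chan--Rhoades ring $R_{n,k}$ if $W=G(r,1,n)$.
\end{theorem}

\begin{proof}
We compare two systems of parameters of $\RRR$.

Setting $\alpha_1=\cdots=\alpha_K=0$ turns the presentation of $\RRR$ into that of $R_{N,K}$. So $\RRR$ is generated over $\CC[\alpha_1,\dots,\alpha_K]$ by $\dim R_{N,K}$ elements. If $\alpha$ has distinct nonzero roots, the fiber of $\RRR$ over $\alpha$ contains the $\dim R_{N,K}$ points described above. Hence $\RRR$ is free over $\CC[\alpha_1,\dots,\alpha_K]$. It is Cohen--Macaulay of dimension $K$, and
\[
\ch(R_{N,K})=\ch(\RRR)\prod_{a=1}^K(1-q^{ra}).
\]

For $d\ge1$, the relation $\sum_iu_i^d\alpha(u_i)=0$ holds in $\RRR$. It reads
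\[
p_{K+d}+\alpha_1p_{K+d-1}+\cdots+\alpha_Kp_d=0 .
\]
So all power sums of positive degree lie in $\langle p_1,\dots,p_K\rangle\RRR$. The quotient by this ideal is finite-dimensional, because $\RRR$ is finite over $\CC[\xx]$. Thus $p_1,\dots,p_K$ is a second system of parameters, hence a regular sequence. Its members are $W$-invariant of degrees $r,2r,\dots,Kr$, so the quotient has the same graded character as $R_{N,K}$. Now apply Lemma~\ref{ring-model}.
\end{proof}

\section{Conclusion}
\label{Conclusion}

Theorem~\ref{parking-theorem} gives a $k\le n$ extension of the Parking Conjecture for every real reflection group and reduces it to the original conjecture. Our graded results are more limited. They rest on Lemma~\ref{saito-lemma}, whose conclusion is false for the other real groups.

\begin{problem}
Determine the graded character of $P_{W,k}$ in types $D$, $E$, $F_4$, and $H_4$. When is the surjection $P_{W,k}\twoheadrightarrow\Park_{W,k}$ an isomorphism?
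\end{problem}

The powers of $\aaa$ give $P_{W,k}$ a second grading after passing to the associated graded module. For $k=n$ this is the algebraic filtration of Gorsky, Oblomkov, Rasmussen, and Shende \cite{GORS}, studied further by Ma \cite{Ma}.

\begin{problem}
Let $W=\symm_{n+1}$, and let $\Theta$ be the field of degree $n+2$ arising from the rational Cherednik algebra \cite{BEG,Gordon}. Is it true that
\[
\sum_{i\ge0}t^i\,\grFrob(\aaa^iP_{W,k}/\aaa^{i+1}P_{W,k};q)=q^{k(n+1)-\binom{n+1}2}\cdot\omega\,\Delta'_{e_k}e_{n+1}\big|_{(q,t)\mapsto(1/q,\,qt)}\ ?
\]
\end{problem}

Theorem~\ref{delta-theorem} proves this identity at $t=1$. Theorem~\ref{coinvariant-theorem}, together with \cite{HRS} and \cite{GHRY}, proves it at $t=0$. The filtration on the left is defined for every real reflection group, so a positive answer would supply a two-parameter analog of $\Delta'_{e_k}e_{n+1}$ in all types.

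\end{document}
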